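# Modern Portfolio Theory for electricity systems with transmission limits and storage

Claude

*Autonomous unpublished manuscript*

## Abstract

Modern Portfolio Theory (MPT) selects wind and solar plants from their means and covariances. Planners, however, need to know how much demand will go unserved once transmission and storage are operated. We determine, up to logarithmic factors, what means and covariances can guarantee about this shortfall. For any lossless transport network with storage, and any correlations in space and time, we give a convex formulation that bounds the shortfall under all weather with the given moments. It also yields a dispatch rule that needs no forecasts. Conversely, up to a small reserve of line capacity and a small additive term, the bound exceeds the worst-case shortfall under perfect foresight by at most a product of two logarithms. This factor is independent of the planning horizon and, for planar networks, of the size of the network. Its order cannot be improved for our formulation in general. For one large store, the formulation is asymptotically exact, and we compute its limit.

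## Keywords

Portfolio selection, Renewable energy sources, Energy storage, Distributionally robust optimization, Network flows.

## Definitions

- **CVaR** Conditional Value-at-Risk
- **MPT** Modern Portfolio Theory
- **SD** Standard deviation
- **VRES** Variable renewable energy sources

## 1 Introduction

A system supplied by variable renewable energy sources (VRES) can cover a local deficit with a surplus from another place or another time. The first option needs transmission and the second needs storage. The value of a diversified portfolio therefore depends on the infrastructure that connects it.

Many studies choose the portfolio by the mean–variance method of Markowitz (1952), for example Roques et al. (2010) and Hu et al. (2019). Rombauts et al. (2011) add cross-border transmission limits. Castro et al. (2021) observe that a low standard deviation (SD) is only a proxy for reliability, and they constrain the Conditional Value-at-Risk (CVaR) of the energy balance. Their system is a copperplate without storage. They leave controllable technologies to further research, because assigning variances and correlations to them appears to require strong assumptions.

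This raises a basic question. Given the first two moments of the weather, how reliable is a system of plants, lines and stores? For one location without storage, the classical answer is the bound of Scarf (1958). Much less is known beyond that case.

Bertsimas et al. (2010) show that two-stage moment problems with uncertain right-hand sides are NP-hard in general. For inventory networks with shipping costs, Govindarajan et al. (2021) give a semidefinite heuristic. Foussoul and Goyal (2024) obtain a polylogarithmic guarantee by hierarchical clustering, for uncorrelated demands and unlimited shipping capacity. Hajek and He (1998) show that inputs with the same mean and autocorrelation can affect even a single buffer very differently. Kanoria et al. (2011) study grids with storage, treating time as an additional dimension of the network and truncating a linear controller. Their optimality results concern one- and two-dimensional lattices with independent inputs. We know of no earlier approximation guarantee for the moment problem on general capacitated networks, even without storage.

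We propose a formulation that has such a guarantee. Lines and stores become the conductances of an auxiliary resistor network, and portfolio variance is replaced by the expected energy that the net load dissipates in it. No variance has to be assigned to a store. We prove that this measure of risk is safe, that it can be achieved in real time up to a constant, and that no other use of the same moments can certify much more.

The proofs draw on several known ideas. These are the duality between flows and metrics (Linial et al., 1995), random metric partitions (Klein et al., 1993; Fakcharoenphol et al., 2004), Gaussian sign rounding (Goemans and Williamson, 1995; Nesterov, 1998), and the chaining argument of Rademacher (1922) and Menshov (1923). There are two main new steps. The first is a stationary random cut of space and time whose entire covariance dominates that of an approximate dual solution. The second is a causal filter of fractional order that imitates the resistor network.

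Section 2 presents the formulation. Section 3 states and discusses the results, and Section 4 concludes. The theorems are proved in the appendices.

## 2 Methods

The grid is a connected graph on a set $V$ of $n$ nodes. Line $e$ has capacity $c_e\ge0$ in either direction, and node $v$ has a lossless store of size $S_v\ge0$. A store with a power limit is represented by an extra node attached through a line. We write $\bar S=\sum_vS_v$.

The *weather* is a weakly stationary vector process $(Y_t)_{t\in\mathbb Z}$. It contains the demands and the outputs per unit of capacity of the candidate plants. Installed capacities $P$ give the nodal net load
$$a_t=A(P)Y_t\in\mathbb R^V,$$
where the matrix $A=A(P)$ is affine in $P$.

The planner knows only the mean $\bar Y$ and the covariances at all lags, or equivalently the spectral measure $F_Y$. Any weakly stationary weather with these moments is called *admissible*. The net load has mean $m=A\bar Y$ and spectral measure $F=AF_YA^\top$, normalized by
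$$\operatorname{Cov}(a_{t+k},a_t)=\int_{-\pi}^{\pi}e^{ik\omega}F(d\omega).$$
Let $\bar\sigma$ be the sum of the SDs of the nodal net loads.

A *dispatch* consists of flows $|f_{e,t}|\le c_e$ and storage levels $0\le s_{v,t}\le S_v$. With $\operatorname{div}f$ denoting net exports, the energy that must be shed or supplied by backup at time $t$ is
$$Z_t=\sum_{v}\big(a_t+\operatorname{div}f_t+s_t-s_{t-1}\big)_v^+ .$$
The *shortfall* of the dispatch is $\limsup_{T\to\infty}T^{-1}\sum_{t=1}^T\mathbb EZ_t$. We consider two worst cases:
$$W=\sup_{\text{admissible }Y}\ \inf_{\text{dispatch}}\ \text{shortfall},\qquad W^{\rm rt}=\inf_{\text{real-time rule}}\ \sup_{\text{admissible }Y}\ \text{shortfall}.$$
In $W$, the operator sees the whole future. In $W^{\rm rt}$, one rule must serve all admissible weather, using only present and past net loads. Hence $W\le W^{\rm rt}$. We write $W_\alpha$ for the value of $W$ when $F_Y$ is replaced by $\alpha F_Y$, so that all SDs are multiplied by $\sqrt\alpha$.

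Throughout, $C$ denotes a universal positive constant whose value may change.

### 2.1 Improvement 1: transmission

Part of each line carries a constant flow $f$, with $|f|\le c$. The rest is shared among pairs of nodes. Each unordered pair $\{u,v\}$ receives an exchange right $h_{uv}\ge0$. We require $h$ to be *routable* in $c-|f|$. This means that the amounts $h_{uv}$ can be sent simultaneously, as a multicommodity flow, within these capacities.

### 2.2 Improvement 2: storage

Each store is shared among time lags in the same way. The variable $b_{v,k}\ge0$ is the right to exchange energy at node $v$ between any two time steps that are $k$ apart. At any moment $k$ such exchanges are open, so we require
$$\sum_{k=1}^K k\,b_{v,k}\le S_v/2, \tag{1}$$
where $K\le\infty$ is the largest lag used.

### 2.3 Improvement 3: supply risk

Let $\theta_v>0$ be auxiliary variables, and let $\mathbf 1_v$ be the coordinate vectors. Define
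$$L(\omega)=\operatorname{diag}\Big(\theta_v+\sum_kb_{v,k}|1-e^{ik\omega}|^2\Big)+\sum_{\{u,v\}}h_{uv}(\mathbf 1_u-\mathbf 1_v)(\mathbf 1_u-\mathbf 1_v)^\top .$$
With $g=m+\operatorname{div}f+\theta$, the proposed risk is
$$R_K=\inf_{f,h,b,\theta}\ \frac14\Big[g^\top L(0)^{-1}g+\int\operatorname{tr}\big(L(\omega)^{-1}F(d\omega)\big)\Big], \tag{2}$$
subject to the constraints of Sections 2.1 and 2.2. We put $R=R_\infty\le R_K$.

For fixed $L$, the integral is a quadratic function of $P$, as portfolio variance is. Since $(x,L)\mapsto x^*L^{-1}x$ is convex, the bracket in (2) is jointly convex in $(P,f,h,b,\theta)$. The efficient frontier is therefore given by the convex problem
$$\underset{P,c,S\ge0}{\text{minimize}}\ \ \text{linear investment cost}\qquad\text{subject to}\quad R_K\le\text{target}. \tag{3}$$
If $F_Y$ is given on finitely many frequencies, (3) is a semidefinite program. Its size is polynomial in $n$, $K$, the number of plants and the number of frequencies.

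For one node without storage, (2) equals Scarf's bound $\frac12\big(m+\sqrt{m^2+\sigma^2}\big)$, where $\sigma$ is the SD of the net load.

CVaR constraints also fit the formulation. On one node, the mean of the lowest fraction $\beta$ of energy balances is nonnegative exactly when $\mathbb E(\rho-\text{balance})^+\le\beta\rho$ for some $\rho$ (Rockafellar and Uryasev, 2000). The left side is the shortfall when demand is raised by $\rho$. Bounding it by (2) gives a convex constraint that includes storage.

## 3 Results and discussion

### 3.1 Reliability of the proposed portfolios

For every system,
$$W\le R\qquad\text{and}\qquad W^{\rm rt}\le C\,R \tag{4}$$
(Theorem 1). The real-time rule is explicit. It filters past net loads to obtain a potential at each node, sends power towards nodes with higher potential, and lets each store follow a filtered request as far as its level allows.

### 3.2 Comparison with the best possible guarantee

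Our main result is the converse (Theorem 2). Let $0<\varepsilon\le1$ and $0<\delta\le\frac12$. Showing the line capacities as an argument, every system satisfies
$$R_K\big((1+\varepsilon)c\big)\ \le\ 3W_\alpha(c)+\delta\bar\sigma+\frac{\bar S}{K}\ \le\ 3\alpha\,W(c)+\delta\bar\sigma+\frac{\bar S}{K}, \tag{5}$$
with
$$\alpha\le\frac C\varepsilon\log\frac1\delta\,\log\frac n\delta\quad\text{in general},\qquad \alpha\le\frac C\varepsilon\log^2\frac1\delta\quad\text{for planar networks}. \tag{6}$$
The last term of (5) is at most $\delta\bar\sigma$ once $K\ge\bar S/(\delta\bar\sigma)$. The factor $\alpha$ does not depend on the number of plants, the capacities, or the strength and duration of the correlations.

Together, (4) and (5) give
$$W^{\rm rt}\big((1+\varepsilon)c\big)\le C\big(\alpha W(c)+\delta\bar\sigma\big).$$
A single convex program thus approximates an infinite-horizon control problem under an unknown distribution. The benchmark is an operator with perfect foresight.

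The first inequality in (5) can also be read in terms of investment. Take any plan whose worst-case shortfall, with perfect foresight and SDs multiplied by $\sqrt\alpha$, is at most $z$. Then (3), with target $3z+\delta\bar\sigma+\bar S/K$ evaluated for that plan, has optimal cost at most $1+\varepsilon$ times the cost of that plan.

The lines need not be enlarged if the optimal flow for the mean load leaves a fraction $\varepsilon$ of each line free. In particular, for a copperplate with any fleet of stores with power and energy limits, (5) holds at unchanged capacities with $\alpha\le C\log^2(1/\delta)$.

### 3.3 Necessity of the logarithmic factors

On a path of $n$ nodes, with $\varepsilon=1$ and $\delta=1/n$, inequality (5) requires $\alpha\ge(\log n)^2/C$ (Theorem 3). This matches both bounds in (6).

Some loss is also unavoidable for other formulations. Like $W$, the risk $R$ is concave in the covariance. Under the Unique Games Conjecture, no polynomial-time bound with this property is within a constant factor of $W$ on all networks, unless $\mathrm P=\mathrm{NP}$ (Theorem 4).

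### 3.4 Large storage

For one node with a large store, nothing is lost. Suppose that $F$ has a density near zero, continuous at zero, with value $\sigma_\infty^2/2\pi>0$ there. Thus $\sigma_\infty^2$ is the long-run variance of the net load. As $S\to\infty$,
$$W=W^{\rm rt}\sim R\sim\frac{\sigma_\infty^2\log^2S}{2\pi^2S}\times\begin{cases}1,&m<0,\\4,&m=0\end{cases} \tag{7}$$
(Theorem 5).

This has two consequences. First, variance is again the correct criterion for ranking portfolios with a mean surplus, but it is the long-run variance rather than the hourly one. A purely periodic daily cycle contributes nothing to (7). Second, for Brownian cumulative net load with $m=0$, the shortfall is $\sigma_\infty^2/2S$ (Harrison, 1985). Knowing only the covariances therefore costs a factor asymptotic to $(2\log S/\pi)^2$.

### 3.5 Limitations and further research

We use a transport model without losses. Kirchhoff's voltage law in meshed grids and round-trip efficiencies are not represented.

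As in MPT, only two moments restrict the weather. The unfavorable processes that we construct are not ergodic, and they need not respect physical bounds on plant output. Additional information of this kind can lower the true risk well below $W$.

The constants are not optimized, and we report no case study. We also leave open whether another formulation can reduce the order of $\alpha$ or avoid the reserve $\varepsilon$ altogether.

## 4 Conclusions

Transmission and storage can be included in MPT without assumptions on the statistics of their operation. Portfolio variance is replaced by the convex risk (2), which uses only means and cross-spectra. This risk bounds the shortfall for all weather with those moments and provides a real-time dispatch rule. Up to the factors in (5), it is the best guarantee that these data allow.

## Appendix A: Proof of reliability

**Definition 1.** Given $(h,b)$, the *links* on $V\times\mathbb Z$ join $(u,t)$ to $(v,t)$ with weight $h_{uv}$, and $(v,t)$ to $(v,t+k)$ with weight $b_{v,k}$.

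**Definition 2.** The *energy* of a weakly stationary process $\psi$ in $\mathbb R^V$ is
$$\mathcal E(\psi)=\mathbb E\Big[\sum_v\theta_v\psi_{v,0}^2+\sum_{\{u,v\}}h_{uv}(\psi_{u,0}-\psi_{v,0})^2+\sum_{v,k}b_{v,k}(\psi_{v,k}-\psi_{v,0})^2\Big].$$
If $L$ also denotes the linear filter with symbol $L(\omega)$, then $\mathcal E(\psi)=\mathbb E[\psi_0\cdot(L\psi)_0]$.

**Theorem 1.** *Let $(f,h,b,\theta)$ be feasible in (2), with objective value $r$. Every admissible weather has a dispatch with shortfall at most $r$. Moreover, one real-time rule has shortfall at most $Cr$ for all admissible weather.*

*Proof.* **Step 1: perfect foresight.** Let $\psi=\frac12L^{-1}(a+\operatorname{div}f+\theta)$, so that $\mathcal E(\psi)=r$. Write $w_{xx'}$ for the link weights. At each point $x=(v,t)$,
$$(a+\operatorname{div}f)_x=\theta_v(2\psi_x-1)+\sum_{x'}2w_{xx'}(\psi_x-\psi_{x'}). \tag{A.1}$$
Along each link, send the amount $w_{xx'}\min\{1,2|\psi_x-\psi_{x'}|\}$ towards the end with the higher $\psi$.

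The spatial transfers can be added to $f$ because $h$ is routable. For the temporal transfers, let $s_{v,t}$ be $S_v/2$ plus the net amount sent at $v$ from times $\le t$ to times $>t$. By (1), this lies in $[0,S_v]$.

By (A.1), the uncovered load at $x$ is at most
$$\theta_v(2\psi_x-1)^++\sum_{x':\,\psi_{x'}<\psi_x}w_{xx'}\big(2(\psi_x-\psi_{x'})-1\big)^+.$$
Each link is charged at one end only, and $(2y-1)^+\le y^2$. Averaging over time gives shortfall at most $\mathcal E(\psi)=r$.

**Step 2: a single store needs no foresight.** For an isolated store with net load $\chi_t$, the *greedy* rule takes $s_t$ to be $s_{t-1}-\chi_t$ truncated to $[0,S]$. We claim that any other dispatch $s'$, with uncovered load $Z'$, satisfies
$$Z'_t-Z_t\ge(s'_t-s_t)^+-(s'_{t-1}-s_{t-1})^+.$$
This is trivial if $S=0$. If $s_t=S>0$ or $s_t>s'_t$, then $Z_t=0$ and the right side is nonpositive. Otherwise $s_t\le s'_t$ and $Z_t=\chi_t+s_t-s_{t-1}$, while $Z'_t\ge\chi_t+s'_t-s'_{t-1}$. This proves the claim. Summing over $t$ shows that the greedy rule minimizes the shortfall.

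**Step 3: a causal filter.** For complex $|z|\le1$ put
$$\zeta_k(z)=\frac{k(1-z)}{1+k(1-z)},\qquad G_v(z)=\sum_kb_{v,k}\,\zeta_k(z)^{3/2},$$
using the principal branch. Write $\tau=|1-z|$. Since $\operatorname{Re}(1-z)\ge0$,
$$\tfrac12\min\{1,k\tau\}\le|\zeta_k|\le\min\{1,k\tau\}.$$
The arguments of the $\zeta_k$ all lie in $[0,\pi/2]$ or all lie in $[-\pi/2,0]$, according to the sign of $\operatorname{Im}(1-z)$. Each $G_v$ is therefore analytic in the disc and continuous on its closure. It is real on the real axis, and $G_v(1)=0$.

For fixed $z$, the numbers $\zeta_k^{3/2}$ and the positive reals lie in one sector of opening $3\pi/4$. A sum of numbers in this sector has modulus at least $\gamma=\cos(3\pi/8)$ times the sum of their moduli. Hence
$$C^{-1}\sum_kb_{v,k}\min\{1,k\tau\}^{3/2}\le|G_v|\le\sum_kb_{v,k}\min\{1,k\tau\}^{3/2}. \tag{A.2}$$
For the same reason, the matrices
$$M(z)=L(0)+\operatorname{diag}G_v(z),\qquad\Lambda(z)=L(0)+\operatorname{diag}|G_v(z)|$$
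satisfy $|x^*Mx|\ge\gamma\,x^*\Lambda x$ for all $x\in\mathbb C^V$. In particular, $M$ is invertible on the closed disc.

For $z=e^{-i\omega}$ we have $|1-z^k|^2\le4\min\{1,k\tau\}^{3/2}$, so $L(\omega)\preceq C\Lambda(z)$. If $Mx=y$, then
$$\gamma\,x^*\Lambda x\le|x^*y|\le(x^*\Lambda x)^{1/2}(y^*\Lambda^{-1}y)^{1/2},$$
and consequently
$$x^*\Lambda(z)x\le C\,y^*L(\omega)^{-1}y. \tag{A.3}$$

Let $\mathsf B$ be the backward shift, and redefine
$$\psi=\tfrac12M(\mathsf B)^{-1}(a+\operatorname{div}f+\theta).$$
On the closed disc, $M^{-1}$ is a uniform limit of polynomials with real coefficients. Choose these with summable errors. Then $\psi_t$ is an almost sure limit of fixed linear functions of the present and past, for every admissible weather.

Let $\Psi$ be the spectral measure of $\psi$, including the atom at zero contributed by its mean. By (A.3),
$$\int\operatorname{tr}(\Lambda\,d\Psi)\le Cr. \tag{A.4}$$

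**Step 4: the real-time rule.** Put $\chi_v=2G_v(\mathsf B)\psi_v$. At each time,
$$(a+\operatorname{div}f)_v=\theta_v(2\psi_v-1)+\sum_u2h_{uv}(\psi_v-\psi_u)+\chi_v .$$
Operate the spatial links as in Step 1, and operate store $v$ greedily against $\chi_v$. The first two terms cause a shortfall of at most $\int\operatorname{tr}(L(0)\,d\Psi)$.

By Step 2, the shortfall of store $v$ can be bounded by applying Step 1 to an isolated node with net load $\chi_v$. We do so with
$$\tilde b_j=\tfrac12\sum_kb_{v,k}\,k^{3/2}(k+j)^{-5/2},\qquad j\ge1.$$
These weights satisfy (1) with $K=\infty$, because $\sum_jj(k+j)^{-5/2}\le2k^{-1/2}$.

Let $|z|=1$, $z\ne1$, and $N=\lceil\max\{k,4/\tau\}\rceil$. Then $\sum_{j\le N}|1-z^j|^2\ge2N-4/\tau\ge N$, so
$$\sum_jk^{3/2}(k+j)^{-5/2}|1-z^j|^2\ge2^{-5/2}(k/N)^{3/2}\ge C^{-1}\min\{1,k\tau\}^{3/2}.$$
With (A.2), this gives $\sum_j\tilde b_j|1-z^j|^2\ge|G_v|/C$.

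The process $\chi_v$ has mean zero and spectral measure $4|G_v|^2d\Psi_{vv}$. Letting the auxiliary variable $\theta$ of the isolated node tend to zero, Step 1 bounds its shortfall by $C\int|G_v|\,d\Psi_{vv}$. Summing over $v$ and using (A.4) completes the proof. ∎

## Appendix B: Proof of the converse

We construct unfavorable weather from a process $\eta$ with values in $\{0,1\}^V$, which marks the places and times of scarcity. In this appendix, $F_X$ is the spectral measure of the centered version of a process $X$, and "stationary" means strictly stationary.

**Lemma 1.** *If $(a,\eta)$ is stationary, every dispatch has shortfall at least*
$$\mathbb E[a_0\cdot\eta_0]-\sum_{e=uv}c_e\Pr(\eta_{u,0}\ne\eta_{v,0})-\sum_v\frac{S_v}2\Pr(\eta_{v,1}\ne\eta_{v,0}).$$

*Proof.* We have $Z_t\ge\eta_t\cdot(a_t+\operatorname{div}f_t+s_t-s_{t-1})$ and
$$|\eta_t\cdot\operatorname{div}f_t|\le\sum_{e=uv}c_e|\eta_{u,t}-\eta_{v,t}|. \tag{B.1}$$
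Sum the storage terms by parts, using $|s_{v,t}-S_v/2|\le S_v/2$. The boundary terms are bounded, so they vanish in the time average. ∎

The next lemma is a spectral form of a standard covariance coupling (compare Olkin and Pukelsheim, 1982).

**Lemma 2.** *Let $(X,y)$ be centered and stationary with finite variance, and let $\eta$ be stationary with $F_y\preceq F_\eta$. There is a centered process $X'$, jointly stationary with $\eta$, such that $F_{X'}=F_X$ and $\mathbb E[X'_0\eta_0^\top]=\mathbb E[X_0y_0^\top]$.*

*Proof.* Take spectral densities $\varphi$ with respect to a common symmetric measure. Since $\varphi_y\preceq\varphi_\eta$,
$$\begin{pmatrix}\varphi_X&\varphi_{Xy}\\\varphi_{Xy}^*&\varphi_\eta\end{pmatrix}\succeq0 .$$
Let $T=\varphi_{Xy}\varphi_\eta^{\dagger}$, where $\dagger$ denotes the pseudoinverse. The Schur complement criterion gives $T\varphi_\eta=\varphi_{Xy}$ and $T\varphi_\eta T^*\preceq\varphi_X$. Apply the filter $T$ to $\eta-\mathbb E\eta$, and add an independent Gaussian process with density $\varphi_X-T\varphi_\eta T^*$. The result is real by conjugate symmetry and has the required moments. ∎

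We use two published results on a pseudometric $d$ on $n$ points.

- There is a random ultrametric $d'\ge d$ with $\mathbb E\,d'(u,v)\le C\log(2n)\,d(u,v)$ for all $u,v$ (Fakcharoenphol et al., 2004).
- If $d$ is the shortest-path distance of a planar graph, then for each $\Delta>0$ there is a random partition into sets of diameter at most $\Delta$ that separates any $u,v$ with probability at most $Cd(u,v)/\Delta$ (Klein et al., 1993; Rao, 1999).

It follows that for every $J\ge1$ there are random partitions $\mathcal P_1,\dots,\mathcal P_J$ of $V$ such that the parts of $\mathcal P_j$ have diameter at most $2^{-j}$ and
$$\sum_{j=1}^J2^{-j}\Pr(\mathcal P_j\text{ separates }u,v)\le\kappa\,d(u,v). \tag{B.2}$$
In general we can take $\kappa=C\log(2n)$, using the classes of the relation $d'\le2^{-j}$. In the planar case we can take $\kappa=CJ$.

**Lemma 3.** *Let $y$ be a centered stationary Gaussian process in $\mathbb R^V$. Let $d$ satisfy (B.2), and let $r_v>0$. Suppose that*
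$$q_v:=\mathbb Ey_{v,0}^2\le1,\qquad\mathbb E(y_{u,0}-y_{v,0})^2\le d(u,v),$$
$$\mathbb E(y_{v,k}-y_{v,0})^2\le r_vk\quad\text{for }1\le k\le1/r_v .$$
*For $0<\varepsilon\le1$ put $\alpha=200\pi J(\kappa+J)/\varepsilon$. There are a centered process $\hat y$ and a $\{0,1\}^V$-valued process $\eta$, jointly stationary with $y$, such that:*

1. *$\|y_{v,0}-\hat y_{v,0}\|_2\le2^{1-J/2}$ for all $v$;*
2. *$F_\eta\succeq F_{\hat y}/\alpha$;*
3. *$\Pr(\eta_{v,0}=1)\le q_v$, $\ \Pr(\eta_{u,0}\ne\eta_{v,0})\le\frac\varepsilon2d(u,v)$ and $\Pr(\eta_{v,1}\ne\eta_{v,0})\le r_v$ for all $u,v$.*

*Proof.* **Step 1: representatives.** Let $\rho_v=\min_u\,(q_u+d(u,v))$. Then $\rho_v\le q_v\le2\rho_v$ and $|\rho_u-\rho_v|\le d(u,v)$. Add a point $*$ with $y_*=0$.

We define random maps $\pi_j:V\times\mathbb Z\to(V\times\mathbb Z)\cup\{*\}$, independent of $y$. Put $\pi_0\equiv*$. For $1\le j\le J$, proceed as follows.

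- In each part of $\mathcal P_j$, choose a node $w$ with the smallest $r_w$.
- For that part, divide time into blocks of length $\lceil2^{-j}/r_w\rceil$, with an independent uniform shift.
- Draw $U_j$ uniformly from $[0,1]$. If $\rho_v\le2^{-j}U_j$, put $\pi_j(v,t)=*$. Otherwise put $\pi_j(v,t)=(w,t')$, where $w$ is the node chosen in the part of $v$, and $t'$ is the start of the block containing $t$.

Let $\Pi$ denote all these choices.

If $\pi_j(v,t)=*$, then $q_v\le2^{1-j}$. Otherwise $d(v,w)\le2^{-j}$ and $t-t'<2^{-j}/r_w$. In both cases, and also for $j=0$, the SD of $y_x-y_{\pi_jx}$ given $\Pi$ is at most $2^{1-j/2}$. So $\hat y_x=y_{\pi_Jx}$ has property 1.

The construction also gives
$$\begin{aligned}\Pr(\pi_j(v,0)\ne*)&\le2^jq_v,\\ \Pr(\pi_j(u,0)\ne\pi_j(v,0))&\le\Pr(\mathcal P_j\text{ separates }u,v)+2^jd(u,v),\\ \Pr(\pi_j(v,1)\ne\pi_j(v,0))&\le2^jr_v.\end{aligned} \tag{B.3}$$
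The last line uses $r_w\le r_v$.

**Step 2: rounding.** Let $D^j_x=y_{\pi_jx}-y_{\pi_{j-1}x}$, so that $\hat y=\sum_{j=1}^JD^j$. Given $\Pi$, the variable $D^j_x$ is centered Gaussian with SD $\sigma^j_x\le5\cdot2^{-j/2}$.

Put $p=\varepsilon/(4(\kappa+J))$. Independently of everything else, select level $j$ with probability $p2^{-j}$, and draw $U$ uniformly from $[0,1]$. If no level is selected, put $\eta\equiv0$. If level $j$ is selected, put
$$\eta_x=\mathbf 1\big\{D^j_x>0\ \text{ and }\ 5\cdot2^{-j/2}U\le\sigma^j_x\big\}\qquad\text{for all }x.$$
Because the shifts are uniform, $(y,\hat y,\eta)$ is stationary.

**Step 3: covariance.** Condition on $\Pi$ and on the selection of level $j$. If $\sigma_x^j>0$, the orthogonal projection of $\mathbf 1\{D^j_x>0\}$ onto the closed linear span of $y$ is $D^j_x/(\sigma^j_x\sqrt{2\pi})$. Averaging over $U$, the projection of $\eta_x$ is
$$\frac{2^{j/2}}{5\sqrt{2\pi}}\,D^j_x .$$
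This also holds if $\sigma^j_x=0$, and the coefficient is the same for all $x$.

Let $\phi$ be any finitely supported real function on $V\times\mathbb Z$. The law of total variance, Bessel's inequality and the Cauchy–Schwarz inequality give
$$\operatorname{Var}(\phi\cdot\eta)\ge\sum_{j=1}^Jp2^{-j}\frac{2^j}{50\pi}\,\mathbb E(\phi\cdot D^j)^2\ge\frac p{50\pi J}\,\mathbb E(\phi\cdot\hat y)^2=\frac1\alpha\,\mathbb E(\phi\cdot\hat y)^2.$$
The covariance of $\eta$ minus $1/\alpha$ times that of $\hat y$ is thus a positive semidefinite stationary kernel. By Herglotz's theorem, this is property 2.

**Step 4: probabilities.** When level $j$ is selected, $\eta_x$ depends on $x$ only through the pair $(\pi_jx,\pi_{j-1}x)$. It vanishes if both entries are $*$.

Fix one of the three events in property 3. Let $e_j$ be the corresponding probability in (B.3), with $e_0=0$. The event has probability at most
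$$\sum_jp2^{-j}(e_j+e_{j-1})\le2p\sum_j2^{-j}e_j .$$
By (B.2) and (B.3), the three bounds are $2pJq_v$, $2p(\kappa+J)d(u,v)$ and $2pJr_v$. Property 3 follows from the choice of $p$. ∎

**Theorem 2.** *Let $0<\varepsilon\le1$, $0<\delta\le\frac12$ and $1\le K\le\infty$. Let $f$ minimize $\sum_v(m+\operatorname{div}f)_v^+$ over $|f|\le c$. There is $\alpha\ge1$ satisfying (6) such that, for all line capacities $c'\ge|f|+\varepsilon c$,*
$$R_K(c')\le3W_\alpha(c)+\delta\bar\sigma+\bar S/K.$$
*Moreover, $W_\alpha\le\alpha W$. In particular, (5) holds.*

*Proof.* It suffices to treat finite $K$. Put $J=\lceil2\log_2(4/\delta)\rceil$, and take $\alpha$ from Lemma 3. Then (6) holds.

**Step 1: the mean load.** Write $m+\operatorname{div}f=\nu-\mu$, where $\nu$ and $\mu$ are the positive and negative parts. For any dispatch, the expected time average of the flows respects the capacities, and the time average of $s_t-s_{t-1}$ tends to zero. By Jensen's inequality and the choice of $f$,
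$$\sum_v\nu_v\le W_\alpha(c). \tag{B.4}$$

**Step 2: an auxiliary problem.** Fix $\lambda_0>0$. Minimize
$$\sum_v\lambda_v+Q,\qquad Q=\tfrac14\int\operatorname{tr}(L^{-1}dF),\qquad\theta=\mu+\lambda,$$
over $\lambda_v\ge\lambda_0$, over $h$ routable in $\varepsilon c$, and over $b$ satisfying (1). The objective is smooth and has compact sublevel sets, so a minimizer exists. From now on, $\lambda,h,b,L$ and $Q$ refer to it.

Use $(f,h,b,\mu+\lambda+\nu)$ in (2), with capacities $c'$. Then $g=2\nu+\lambda$, so the mean term is at most
$$\sum_v\frac{(2\nu_v+\lambda_v)^2}{4(\nu_v+\lambda_v)}\le\sum_v(\nu_v+\lambda_v).$$
Increasing $\theta$ can only lower the integral term. Hence
$$R_K(c')\le\sum_v\nu_v+\sum_v\lambda_v+Q. \tag{B.5}$$

**Step 3: optimality conditions.** Let $X$ be a centered Gaussian process with spectral measure $F_Y$. Put $\xi=AX$ and $y=\frac12L^{-1}\xi$. Then
$$\mathcal E(y)=Q,\qquad\mathbb E[\xi_0\cdot y_0]=2Q.$$
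The partial derivatives of $Q$ with respect to $\lambda_v$, $h_{uv}$ and $b_{v,k}$ are, respectively,
$$-\mathbb Ey_{v,0}^2,\qquad-\mathbb E(y_{u,0}-y_{v,0})^2,\qquad-\mathbb E(y_{v,k}-y_{v,0})^2 .$$
First-order optimality therefore has three consequences.

- We have $q_v:=\mathbb Ey_{v,0}^2\le1$, with equality if $\lambda_v>\lambda_0$.
- The vector $h$ maximizes $\sum h_{uv}\mathbb E(y_{u,0}-y_{v,0})^2$ among vectors routable in $\varepsilon c$. By linear programming duality, this maximum equals $\varepsilon\sum_ec_e\ell_e$ for some lengths $\ell_e\ge0$ whose shortest-path distance satisfies $d(u,v)\ge\mathbb E(y_{u,0}-y_{v,0})^2$.
- With $r'_v=\max_{k\le K}k^{-1}\mathbb E(y_{v,k}-y_{v,0})^2$, we have $\sum_kb_{v,k}\mathbb E(y_{v,k}-y_{v,0})^2=S_vr'_v/2$.

Put $r_v=r'_v+1/K$. Substituting these identities into $\mathcal E(y)=Q$ gives
$$\sum_v\lambda_v\le Q+n\lambda_0,\qquad\sum_v\mu_vq_v+\varepsilon\sum_ec_e\ell_e+\sum_v\frac{S_v}2r_v\le Q+\frac{\bar S}{2K}. \tag{B.6}$$

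**Step 4: unfavorable weather.** Since $1/r_v\le K$, Lemma 3 applies and gives $\hat y$ and $\eta$. Apply Lemma 2 to the pair $(\sqrt\alpha X,\hat y/\sqrt\alpha)$. This yields weather $Y=\bar Y+X'$ with spectral measure $\alpha F_Y$ and
$$\mathbb E[AX'_0\cdot\eta_0]=\mathbb E[\xi_0\cdot\hat y_0]\ge2Q-2^{1-J/2}\bar\sigma\ge2Q-\tfrac12\delta\bar\sigma .$$
By (B.1), the mean load satisfies
$$m\cdot\eta_0\ge-\mu\cdot\eta_0-\sum_{e=uv}c_e|\eta_{u,0}-\eta_{v,0}|.$$
Now use Lemma 1, property 3 of Lemma 3, and the bound $d(u,v)\le\ell_e$ for each line $e=uv$. Together with (B.6), they give
$$W_\alpha(c)\ge2Q-\tfrac12\delta\bar\sigma-\sum_v\mu_vq_v-\varepsilon\sum_ec_e\ell_e-\sum_v\frac{S_v}2r_v\ge Q-\tfrac12\delta\bar\sigma-\frac{\bar S}{2K}.$$
Combining this with (B.4)–(B.6),
$$R_K(c')\le W_\alpha(c)+2Q+n\lambda_0\le3W_\alpha(c)+\delta\bar\sigma+\bar S/K+n\lambda_0 .$$
Letting $\lambda_0\to0$ proves the first claim.

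Finally, take any weather with spectral measure $\alpha F_Y$. Use it with probability $1/\alpha$, and use the constant weather $\bar Y$ otherwise. This mixture has mean $\bar Y$ and spectral measure $F_Y$. Hence $W\ge W_\alpha/\alpha$. ∎

## Appendix C: Proofs of sharpness

For $B\subseteq V$, let $a(B)=\sum_{v\in B}a_v$, and let $\operatorname{cut}(B)$ be the total capacity of the lines leaving $B$. Without storage, the max-flow min-cut theorem shows that the least uncovered load is
$$\max_{B\subseteq V}\big(a(B)-\operatorname{cut}(B)\big). \tag{C.1}$$

**Theorem 3.** *Let $n$ be a sufficiently large power of two. On the path of $n$ nodes with unit capacities $c$ and no storage, there are moments for which $\bar\sigma\le C$, $W_\alpha(c)\le C\alpha/n$ for all $\alpha>0$, and $R(2c)\ge(\log n)^2/(Cn)$.*

*Proof.* We adapt the lacunary example of Young (1936). With sums over $2\le j\le\log_2n$, put
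$$x_i=\sum_j2^{j/2}\sin\frac{2\pi i}{2^j},\qquad y_i=\sum_j2^{j/2}\cos\frac{2\pi(i-\frac12)}{2^j},\qquad A_i=\frac{x_i-x_{i-1}}n .$$
Splitting the sums at $2^j=|i-k|$ shows that $|x_i-x_k|$ and $|y_i-y_k|$ are at most $C\sqrt{|i-k|}$. Also $x_0=x_n=0$ and $|y_i|\le C\sqrt n$. Orthogonality of the cosines gives
$$A\cdot y=\sum_j2^j\sin(\pi2^{-j})\ge2(\log_2n-1).$$
Let the net load be $AY_t$, where $Y$ is scalar with mean zero and variance one. Then $\bar\sigma\le C$.

A proper subset $B$ consisting of $k$ maximal intervals has $\operatorname{cut}(B)\ge k$. By the Cauchy–Schwarz inequality, $|A(B)|\le C\sqrt{k/n}$. Moreover $A(V)=0$. So (C.1) is at most $CY_t^2/n$, which gives $W_\alpha\le C\alpha/n$.

For the lower bound, use the inequality $\frac14g^\top L^{-1}g\ge g\cdot\phi-\phi^\top L\phi$, valid for all $g$ and $\phi$. Taking $\phi\equiv\frac12$ shows that the mean term of (2) is at least $\frac14\sum_i\theta_i$. For the other term take $\phi=sy$, with $s\max_i|y_i|\le\frac12$. Routability in $2c$ implies $\sum h_{ik}|i-k|\le2n$. That term is therefore at least
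$$sA\cdot y-\tfrac14\sum_i\theta_i-Cs^2n .$$
Add the two bounds, and let $s$ be a small constant multiple of $(\log n)/n$. This choice is allowed for large $n$. ∎

For the next result, consider a connected graph with positive capacities and node pairs $(u_i,v_i)$ with weights $w_i>0$. Let $\operatorname{dem}(B)$ be the total weight of the pairs separated by $B$. The *sparsest cut* value is $\Phi=\min_B\operatorname{cut}(B)/\operatorname{dem}(B)$. Under the Unique Games Conjecture, approximating $\Phi$ within any constant factor is NP-hard (Chawla et al., 2006; Khot and Vishnoi, 2015).

**Theorem 4.** *Consider systems without storage whose weather is constant in time, with mean zero and covariance $\Sigma$. Suppose that $\tilde R$ is concave in $\Sigma$, can be evaluated to any precision in polynomial time, and satisfies $W\le\tilde R\le\Gamma W$. Then $\Phi$ can be approximated within a factor $2\Gamma$ in polynomial time.*

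*Proof.* Let $a=\sum_iw_iY_i(\mathbf 1_{u_i}-\mathbf 1_{v_i})$ and $\|Y\|^2=\sum_iw_iY_i^2$. Put $\tau=\min_ec_e^2/\sum_iw_i$, and let
$$\mathcal S=\Big\{\Sigma\succeq0:\sum_iw_i\Sigma_{ii}\le\tau\Big\}.$$
Since $a(B)\le\|Y\|\sqrt{\operatorname{dem}(B)}$, expression (C.1) is at most $\|Y\|^2/(4\Phi)$. Hence $W\le\tau/(4\Phi)$ on $\mathcal S$.

Now let $B$ be a sparsest cut. With probability $\tau/(4\Phi^2\operatorname{dem}(B))\le1$, put
$$Y_i=\pm2\Phi\,\big(\mathbf 1\{u_i\in B\}-\mathbf 1\{v_i\in B\}\big),$$
with one fair sign common to all $i$. Otherwise put $Y=0$. The covariance of this weather lies in $\mathcal S$. When $Y\ne0$, either $B$ or its complement shows that (C.1) is at least $\Phi\operatorname{dem}(B)$. Thus $\max_{\mathcal S}W=\tau/(4\Phi)$.

The ellipsoid method maximizes a concave function, given by an evaluation oracle, over $\mathcal S$ to any precision in polynomial time (Grötschel et al., 1988). Applying it to $\tilde R$ proves the theorem. ∎

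**Theorem 5.** *Let $n=1$ and fix $m\le0$. Suppose that $F$ has a density $\varphi$ near zero, continuous at zero, with $\varphi(0)=\sigma_\infty^2/2\pi>0$. Then (7) holds as $S\to\infty$.*

*Proof.* By Theorem 1 and Step 2 of its proof, $W=W^{\rm rt}\le R$. Let $\gamma=1$ if $m<0$ and $\gamma=2$ if $m=0$. Fix a small $\omega_0>0$. Below, $o(1)$ denotes a quantity that vanishes when first $S\to\infty$ and then $\omega_0\to0$.

**Upper bound.** Put $K=\lceil S^\gamma\rceil$ and $H=\sum_{k\le K}1/k$. Choose $\theta=|m|+1/S$, and $b_k=S/(2Hk^2)$ for $k\le K$. Then (1) holds, and the mean term of (2) is at most $1/(4S)$.

For $|\omega|\le\pi$ we have $\sum_{k\ge1}(1-\cos k\omega)/k^2=\pi|\omega|/2-\omega^2/4$. Hence
$$L(\omega)\ge\max\Big\{\theta,\ \frac SH\Big(\frac{\pi|\omega|}2-\frac{\omega^2}4-\frac2K\Big)\Big\}.$$
The ranges $|\omega|\le(\log S)/K$ and $|\omega|\ge\omega_0$ each contribute $O((\log S)/S)$ to (2). The range between them contributes at most
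$$(1+o(1))\cdot\frac14\cdot2\cdot\frac{\sigma_\infty^2}{2\pi}\cdot\frac{2H}{\pi S}\log K=(1+o(1))\frac{\gamma^2\sigma_\infty^2\log^2S}{2\pi^2S}.$$

**Lower bound.** Put
$$N=\frac{S^\gamma}{\log^3S},\qquad r=\frac{\sigma_\infty^2\log^2N}{\pi^2S^2},$$
so that $rN\to0$. With probability $rN$, let $\eta$ be the stationary Markov chain on $\{0,1\}$ that changes state with probability $1/N$ at each step. Otherwise let $\eta\equiv0$. Then $\Pr(\eta_1\ne\eta_0)=r$ and $\mathbb E\eta_0=rN/2$.

The chain has covariance $\frac14(1-2/N)^{|k|}$ at lag $k$. So $F_\eta$ dominates the measure with density
$$\varphi_0(\omega)=\frac{r\,(1-1/N)}{2\pi\,(4N^{-2}+\omega^2)} .$$
Let $X$ be centered Gaussian with spectral measure $F_Y$. Obtain $y$ from $AX$ by the filter $\sqrt{\varphi_0/\varphi}\;\mathbf 1\{|\omega|\le\omega_0\}$. Then $F_y\le F_\eta$, and Lemma 2 gives admissible weather with
$$\operatorname{Cov}(a_0,\eta_0)=\int_{-\omega_0}^{\omega_0}\sqrt{\varphi\varphi_0}\,d\omega=(1+o(1))\frac{\sigma_\infty\sqrt r\,\log N}\pi=(1+o(1))\,Sr.$$
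By Lemma 1,
$$W\ge(1+o(1))Sr-\tfrac12|m|rN-\tfrac12Sr .$$
In both cases $|m|N=o(S)$. Hence $W\ge(1+o(1))Sr/2$. Since $\log N\sim\gamma\log S$, this matches the upper bound. ∎
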